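# DIMENSION-FREE WEIGHTED POINCARÉ-TYPE INEQUALITIES FOR CONVEX MEASURES

Claude

*Autonomous unpublished manuscript*

Weighted Cheeger and Poincaré-type inequalities with universal constants are proved for all $\kappa$-concave probability measures on $\mathbb R^n$, $-\infty<\kappa\le0$. For $\kappa\ge-1$, the Poincaré weight may be taken to be $\sigma^2+|\kappa||x|^2$, where $\sigma$ is the scale of the one-dimensional marginals. This extends the Kannan–Lovász–Simonovits theorem to heavy tails and removes the dependence on the dimension from the inequalities of Bobkov and Ledoux. The corresponding Cheeger weight is shown to be pointwise optimal up to a universal factor for every $\kappa<0$, and reversed inequalities are obtained in the whole range.

## 1. Introduction

The purpose of this paper is to determine the weight for which convex measures satisfy Poincaré and Cheeger-type inequalities uniformly in the dimension. For a probability measure $\mu$ on $\mathbb R^n$ and a positive function $w$, we consider

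$$\int|g-\operatorname{med}g|\,d\mu\le C\int|\nabla g|\,w\,d\mu,\tag{1.1}$$

$$\operatorname{Var}_\mu(g)\le C\int|\nabla g|^2w^2\,d\mu,\tag{1.2}$$

and the reversed form

$$\int\frac{|g-\operatorname{med}g|^2}{w^2}\,d\mu\le C\int|\nabla g|^2\,d\mu.\tag{1.3}$$

Here $g$ is locally Lipschitz and $\operatorname{med}g$ is a median of $g$ under $\mu$. All measures on $\mathbb R^n$ are absolutely continuous unless stated otherwise. The letters $c,C$ denote positive universal constants, and $B_r$ is the closed Euclidean ball of radius $r$ centered at the origin.

The model case is that of log-concave measures. Kannan, Lovász and Simonovits [17] conjectured that $w$ may then be taken constant, and equal to the largest standard deviation of a marginal. This was proved in 2026 in preprints of Bizeul, Klartag and Lehec [3], Song and Zhang [25], and Balasubramanian and Kasiviswanathan [2]. We use the $L^1$ form, which is equivalent to the Poincaré form by [20].

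**THEOREM 1.1** ([3], Theorem 1.1). *Let $\psi_N$ be the best constant such that*
$$\mathbb E|F(Z)-\operatorname{med}F(Z)|\le\psi_N\|\operatorname{Cov}Z\|_{op}^{1/2}\,\mathbb E|\nabla F(Z)|$$
*for all log-concave random vectors $Z$ in $\mathbb R^N$ and all Lipschitz $F$. Then $\sup_N\psi_N<\infty$.*

Heavy tails enter through Borell's hierarchy [10, 11]. A measure $\mu$ is $\kappa$-concave if

$$\mu((1-\varepsilon)A+\varepsilon B)\ge[(1-\varepsilon)\mu(A)^\kappa+\varepsilon\mu(B)^\kappa]^{1/\kappa}\tag{1.4}$$

for $0<\varepsilon<1$ and Borel sets $A,B$ of positive measure. The case $\kappa=0$ is log-concavity. For $\kappa=-\infty$ the right-hand side is $\min\{\mu(A),\mu(B)\}$, and $\mu$ is called convex. For $\kappa<0$ we always write $d=-1/\kappa$. Then (1.4) holds if and only if $\mu$ has density $V^{-(n+d)}$, where $V$ is a positive convex function on an open convex set $\Omega$. Two scales are attached to $\mu$. They are $m$, defined by $\mu(B_m)=2/3$, and

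$$\sigma=\min\{s>0:\ \mu\{|\langle x,\theta\rangle|\le s\}\ge2/3\ \text{ for all unit vectors }\theta\}.$$

Always $\sigma\le m$. For isotropic measures $\sigma\le\sqrt3$, whereas $m$ is typically of order $\sqrt n$.

Bobkov and Ledoux [5] proved (1.1), and hence (1.2), for all $\kappa$-concave measures with $w=(1+|\kappa|)(m+|x|)$. They refined the weight in [5, 6] to $C_\kappa(m_0+|\kappa||x|)$, where $m_0=\exp\int\log|x|\,d\mu$; note that $m\le C_\kappa m_0$ by [4]. They deduced (1.3) with the latter weight for $\kappa$ near zero, and asked whether it holds for all $\kappa$. Cattiaux, Gozlan, Guillin and Roberto [12] obtained direct and reversed inequalities by Lyapunov functions, with constants depending on the measure. Related unweighted isoperimetric inequalities are due to Bobkov [4] and E. Milman [22].

Much more is known for the generalized Cauchy distributions, with densities proportional to $(1+|x|^2)^{-(n+d)/2}$. Their sharp constants have been found; see Bonforte, Dolbeault, Grillo and Vázquez [8], Nguyen [23] and Huguet [16]. For instance, if $4\le d\le n+2$, the isotropic Cauchy distribution satisfies (1.2) with $C=1/2$ and $w^2=1+|x|^2/(d-2)$. The general results above give only $w^2$ of order $n+|x|^2/d^2$.

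We show that the behavior of the Cauchy family is shared by the whole class. Namely, every $\kappa$-concave measure, $-\infty<\kappa\le0$, satisfies (1.1) and (1.2) with a universal constant and

$$w(x)=(1+|\kappa|)\,\sigma+\sqrt{|\kappa|}\,\min\{|x|,m\}+|\kappa|\,|x|.\tag{1.5}$$

This weight is dominated by both weights of Bobkov and Ledoux. In particular, for $-1\le\kappa\le0$,

$$\operatorname{Var}_\mu(g)\le C\int|\nabla g(x)|^2\,(\sigma^2+|\kappa||x|^2)\,d\mu(x).\tag{1.6}$$

At $\kappa=0$ we recover Theorem 1.1. That theorem enters the proof of (1.1) and (1.2) only once, and we keep track of the dependence on $\psi_{n+1}$.

Section 2 derives Hardy-type inequalities from (1.4). Section 3 settles the case of bounded $d$ by localization in random cones. Section 4 completes the proof by writing $\mu$ as a projective image of a log-concave measure on $\mathbb R^{n+1}$. Section 5 establishes (1.3) and answers the question of [5]. The last section shows that, among weights depending only on $\kappa$, $\sigma$ and $|x|$, the one obtained from (1.5) by replacing $\min\{|x|,m\}$ with $|x|$ is pointwise optimal in (1.1).

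## 2. Brunn–Minkowski and Hardy-type inequalities

Call a function *admissible* if it is nonnegative, Lipschitz and compactly supported. As in Section 5 of [5], we differentiate (1.4) at $\varepsilon=0$. For $f$ admissible and a compact set $B\subset B_R$, put

$$f_\varepsilon(z)=\max_{y\in B}f\Big(\frac{z-\varepsilon y}{1-\varepsilon}\Big),\qquad\text{so that}\qquad\{f_\varepsilon>s\}=(1-\varepsilon)\{f>s\}+\varepsilon B.$$

For $\varepsilon\le1/2$, the quotients $(f_\varepsilon-f)/\varepsilon$ are uniformly bounded and supported in a fixed compact set. Wherever $f$ is differentiable,

$$\limsup_{\varepsilon\to0}\frac{f_\varepsilon(z)-f(z)}\varepsilon\le\langle z,\nabla f(z)\rangle+R|\nabla f(z)|.\tag{2.1}$$

By Fatou's lemma, (2.1) may be integrated.

**LEMMA 2.1.** *Let $f$ be admissible with $\mu\{f>0\}\le1/2$. If $\mu$ is convex, then*

$$-\int\langle x,\nabla f\rangle\,d\mu\le m\int|\nabla f|\,d\mu.\tag{2.2}$$

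*If $\mu$ is $(-1/d)$-concave, and $\gamma$ is a function with $0\le\gamma\le d$ and $\int e^\gamma d\mu\le2$, then*

$$\int f\gamma\,d\mu\le10\int(m+|x|)|\nabla f|\,d\mu.\tag{2.3}$$

PROOF. Take $B=B_m$. Convexity gives $\mu\{f_\varepsilon>s\}\ge\mu\{f>s\}$ for $s>0$. So $\int f_\varepsilon\,d\mu\ge\int f\,d\mu$, and (2.2) follows from (2.1).

For (2.3), let $a=\mu\{f>s\}\in(0,1/2]$ and $u=\log\frac2{3a}$. By (1.4),

$$\mu\{f_\varepsilon>s\}\ge a\,[1-\varepsilon(1-e^{-u/d})]^{-d}\ge a+\tfrac12\varepsilon a\min\{d,u\}.$$

By Jensen's inequality, $\int_{\{f>s\}}\gamma\,d\mu\le a\min\{d,\log\frac2a\}\le5a\min\{d,u\}$. Integrate over $s$ and use (2.1). □

The next lemma gains from the increase of a concave function along the interpolation.

**LEMMA 2.2.** *Let $\mu$ be convex and $\varphi:\mathbb R^n\to\mathbb R$ concave, with $\varphi\ge a>0$ on a compact set $B\subset B_R$. If $f$ is admissible and $\mu\{f>0\}\le\mu(B)$, then*

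$$a\int_{\{\varphi>0\}}f\,d\mu\le\int\varphi_+\big[f+(R+|x|)|\nabla f|\big]\,d\mu.$$

PROOF. For $s>0$ and $u\ge0$, the set $\{f_\varepsilon>s,\ \varphi>(1-\varepsilon)u+\varepsilon a\}$ contains $(1-\varepsilon)\{f>s,\ \varphi>u\}+\varepsilon B$. Its measure is therefore at least $\mu\{f>s,\ \varphi>u\}$. Integrating over $s$,

$$\int_{\{\varphi>(1-\varepsilon)u+\varepsilon a\}}f_\varepsilon\,d\mu\ge\int_{\{\varphi>u\}}f\,d\mu.$$

Write $\varphi_+=\int_0^\infty1_{\{\varphi>v\}}dv$, and use the case $u=0$ for $v<\varepsilon a$. This gives

$$\int f_\varepsilon\varphi_+\,d\mu\ge\varepsilon a\int_{\{\varphi>0\}}f\,d\mu+(1-\varepsilon)\int f\varphi_+\,d\mu,$$

and (2.1) concludes the proof. □

Averaging over random $\varphi$ yields a Hardy-type inequality whose weight vanishes at the origin. It applies when the marginals are much smaller than the norm.

**PROPOSITION 2.3.** *Let $\mu$ be convex, let $b\ge2$ satisfy $\mu\{|x|>bm\}\le1/6$, and put $A=10b^2$. Assume that, for some $\lambda\ge2$ and all unit vectors $\theta$,*

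$$\mu\{|\langle x,\theta\rangle|\ge m/(10b)\}\le e^{-A\lambda^2}.\tag{2.4}$$

*If $h$ is admissible, vanishes outside $B_{2m}$, and $\mu\{h>0\}\le e^{-A\lambda^2}$, then*

$$\int h\,d\mu\le\frac8{\lambda^2}\int|x||\nabla h|\,d\mu.$$

PROOF. Let $R=bm$, let $G$ be a standard Gaussian vector in $\mathbb R^n$, and let $\bar\Phi$ be the standard normal tail function. Recall that $\bar\Phi(u)\ge e^{-u^2}$ for $u\ge2$. Put
$$D_j(\xi)=\{z\in B_R:\langle\xi,z\rangle\ge j\lambda R\}.$$
Since $\mu\{m\le|z|\le R\}\ge1/6$,

$$\mathbb E\,\mu(D_3(G))\ge\tfrac16\bar\Phi(3b\lambda)\ge4e^{-A\lambda^2}.$$

Hence $S_0=\{\xi:\mu(D_3(\xi))\ge2e^{-A\lambda^2}\}$ has Gaussian measure at least $2e^{-A\lambda^2}$. Let $S=\{\xi:\operatorname{dist}(\xi,S_0)<A\lambda\}$. By Gaussian concentration [19],

$$\mathbb P\{G\notin S\}\le\frac{e^{-A^2\lambda^2/4}}{\mathbb P\{G\in S_0\}}\le\tfrac12\bar\Phi(\lambda).\tag{2.5}$$

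Let $\xi=\xi_0+u\theta\in S$, with $\xi_0\in S_0$, $0\le u<A\lambda$ and $|\theta|=1$. Then $D_2(\xi)$ contains every $z\in D_3(\xi_0)$ with $|\langle z,\theta\rangle|<R/A=m/(10b)$. So $\mu(D_2(\xi))\ge e^{-A\lambda^2}$ by (2.4). The concave function $\varphi_\xi(x)=\langle\xi,x\rangle-\lambda|x|$ is at least $\lambda R$ on $D_2(\xi)$. By Lemma 2.2, for every $\xi\in\mathbb R^n$,

$$\lambda R\,1_S(\xi)\int_{\{\varphi_\xi>0\}}h\,d\mu\le\int(\varphi_\xi)_+\,(h+2R|\nabla h|)\,d\mu.$$

Take $\xi=G$ and average. For $x\ne0$, (2.5) gives $\mathbb P\{G\in S,\ \varphi_G(x)>0\}\ge\bar\Phi(\lambda)/2$. Also

$$\mathbb E\,\varphi_G(x)_+=|x|\int_0^\infty\bar\Phi(\lambda+u)\,du\le|x|\bar\Phi(\lambda)/\lambda.$$

Since $|x|\le R$ on the support of $h$, we get $\frac{\lambda^2}2\int h\,d\mu\le\int h\,d\mu+2\int|x||\nabla h|\,d\mu$. The claim follows because $\lambda\ge2$. □

The hypotheses will be checked with the help of the dilation inequality [7, 13]. If $\mu$ is $\kappa$-concave, $-\infty<\kappa<0$, $K$ is a symmetric convex set and $t>1$, then

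$$(1-\mu(tK))^\kappa-1\ge\frac{t+1}2\big[(1-\mu(K))^\kappa-1\big].\tag{2.6}$$

A $\kappa$-concave measure with $\kappa\ge-1$ is $(-1)$-concave, so in that case $\mu\{|x|>tm\}\le1/(t+2)$. In particular, we may then take $b=4$ above.

## 3. Weighted Cheeger-type inequality for heavy tails

The following result is the main theorem when $|\kappa|$ is bounded away from zero. It does not rely on Theorem 1.1.

**THEOREM 3.1.** *If $\mu$ is $\kappa$-concave, $-\infty<\kappa<0$, then for every bounded Lipschitz $g$,*

$$\iint|g(x)-g(y)|\,d\mu(x)\,d\mu(y)\le C(1+|\kappa|)\int|\nabla g|\sqrt{\sigma^2+|x|^2}\,d\mu.$$

We first work on convex subsets. Let $g_D$ denote the $\mu$-average of $g$ over $D$. Part (i) below is a familiar diameter bound (cf. [4]).

**LEMMA 3.2.** *Let $D$ be an open convex set with $\mu(D)>0$, and let $g$ be bounded and Lipschitz.*

(i) *If $\mu$ is convex and $D$ is bounded, then $\int_D|g-g_D|\,d\mu\le2\operatorname{diam}(D)\int_D|\nabla g|\,d\mu$.*

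(ii) *If $\mu$ is $\kappa$-concave, $-\infty<\kappa<0$, and $t$ is an affine function with $t(x)\ge|x|$ on $D$, then*
$$\int_D|g-g_D|\,d\mu\le4\max\{1,|\kappa|\}\int_Dt\,|\nabla g|\,d\mu.$$

PROOF. By approximation, assume that $D$ has compact closure in $\Omega$ and that $g$ is smooth. We use the localization lemma of Lovász and Simonovits [21] in the form of [17], Corollary 2.4. It states that if $u,v$ are bounded and continuous on $D$, with $\int_Du\,dx=0$ and $\int_Dv\,dx>0$, then the same two relations hold on some segment in $D$ with respect to a weight $\ell^{n-1}$, where $\ell\ge0$ is affine.

Take $u=(g-g_D)V^{-(n+d)}$, and let $v$ be the difference of the two integrands times $V^{-(n+d)}$. The function $(V^{n+d}/\ell^{n-1})^{1/(d+1)}$ is convex. So it suffices to prove the inequalities for a $\kappa$-concave probability measure $\nu$ on a segment.

Parametrize the segment by arclength $s\in[0,L]$, and let $q$ and $F$ be the density and the distribution function of $\nu$. Then

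$$\int\Big|g-\int g\,d\nu\Big|\,d\nu\le2\int_0^LF(1-F)\,|g'|\,ds.$$

Since $q$ is unimodal, $\min\{F,1-F\}\le Lq$. This proves (i).

For (ii), the function $(1-F)^{-1/d}$ is convex and equals $1$ at $s=0$. Comparing its derivative at $s$ with the slope of the chord from $0$ gives

$$s\,q(s)\ge d(1-F)\big[1-(1-F)^{1/d}\big]\ge\min\{1,d\}\,F(1-F).$$

Orient the segment so that $t$ is nondecreasing, and let $x_0$ be its initial point. At the point $x$ with parameter $s$, we have $s\le|x|+|x_0|\le t(x)+t(x_0)\le2t(x)$. This proves (ii). □

PROOF OF THEOREM 3.1. Put $\tilde x=(x,\sigma)\in\mathbb R^{n+1}$, and let $G$ be a standard Gaussian vector in $\mathbb R^{n+1}$. The set $D=\{x:\langle G,\tilde x\rangle>|\tilde x|\}$ is open and convex. Lemma 3.2(ii), with $t(x)=\langle G,\tilde x\rangle$, yields

$$\iint_{D\times D}|g(x)-g(z)|\,d\mu(x)\,d\mu(z)\le8\max\{1,|\kappa|\}\int\langle G,\tilde x\rangle_+|\nabla g|\,d\mu.$$

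Average over $G$ and set $k(x,z)=\mathbb P\{x\in D,\ z\in D\}$. Then

$$\iint k(x,z)|g(x)-g(z)|\,d\mu(x)\,d\mu(z)\le C(1+|\kappa|)\int|\tilde x||\nabla g|\,d\mu.\tag{3.1}$$

Write $x=|x|\theta_x$ with $|\theta_x|=1$, and let $U_x=\{z:|\langle z,\theta_x\rangle|\le\sigma\}$. For $z\in U_x$ we have $|\tilde z|\ge\sqrt2|\langle z,\theta_x\rangle|$, whence

$$\langle\tilde x,\tilde z\rangle\ge-|x||\langle z,\theta_x\rangle|\ge-|\tilde x||\tilde z|/\sqrt2.$$

Thus $k(x,z)$ is the probability that two standard normal variables with correlation at least $-1/\sqrt2$ both exceed $1$. In particular $k(x,z)\ge c$. By the definition of $\sigma$, $\mu(U_x\cap U_y)\ge1/3$ for all $x,y$. Averaging the triangle inequality over $z\in U_x\cap U_y$, we get

$$|g(x)-g(y)|\le\frac3c\int\big[k(x,z)|g(x)-g(z)|+k(y,z)|g(y)-g(z)|\big]\,d\mu(z).$$

Integrate over $x$ and $y$, and apply (3.1). □

## 4. The dimension-free weight

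We now prove the main result. Put $\psi=\max\{1,\psi_{n+1}\}$.

**THEOREM 4.1.** *Let $\mu$ be a $\kappa$-concave probability measure on $\mathbb R^n$, $-\infty<\kappa\le0$, and let $w$ be given by (1.5). For every locally Lipschitz $g$,*

$$\int|g-\operatorname{med}g|\,d\mu\le C\psi\int|\nabla g|\,w\,d\mu,\qquad\operatorname{Var}_\mu(g)\le C\psi^2\int|\nabla g|^2w^2\,d\mu.$$

*By Theorem 1.1, the constants are universal.*

If one prefers not to rely on the recent preprints, Klartag's bound [18] gives $\psi^2\le C\log(n+1)$.

In the four lemmas below, $\mu$ is $(-1/d)$-concave with $d\ge d_0$. Here $d_0$ is a sufficiently large universal constant, whose choice does not involve $\psi$. The first lemma generalizes the representation of the Cauchy distribution as a Gaussian vector divided by a $\chi_d$ variable, which was used in [5]. Homogenizing a convex function in this way is a standard device (cf. [15]).

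**LEMMA 4.2.** *There is a log-concave random vector $(Y,T)$ in $\mathbb R^n\times(0,\infty)$ such that $X=Y/T$ has law $\mu$ and, for all unit vectors $\theta$,*

$$\mathbb ET=1,\quad\operatorname{Var}T\le\frac1d,\quad\mathbb P\{T\notin[\tfrac12,2]\}\le e^{-d/6},\quad\mathbb E\langle Y,\theta\rangle^2\le C\sigma^2.\tag{4.1}$$

*Moreover, for some universal $C_1\ge1$,*

$$\mu\{|\langle x,\theta\rangle|\ge r\}\le e^{-d/6}+2e^{-cr/\sigma}\qquad(r>0),\tag{4.2}$$

$$\mu\{|x|\ge r\}\le e^{-d/6}+e^{-cr/\sigma}\qquad(r\ge C_1m).\tag{4.3}$$

PROOF. Let $(Y,T)$ have density proportional to $t^{d-1}e^{-tV(y/t)}$ on the convex cone $\{t>0,\ y/t\in\Omega\}$. It is log-concave, because $tV(y/t)$ is convex and $d\ge1$. The density of $Y/T$ is proportional to $\int_0^\infty t^{n+d-1}e^{-tV(x)}dt$, hence to $V^{-(n+d)}$. Multiply $(Y,T)$ by a constant so that $\mathbb ET=1$.

By Prékopa's theorem, $T$ has density $t^{d-1}q(t)$ with $q$ log-concave. By Borell's inequality [9], the function $p\mapsto\Gamma(p)^{-1}\int_0^\infty t^{p-1}q(t)\,dt$ is log-concave on $(0,\infty)$. Comparing its values at $d$, $d+1$ and $d+p$ gives

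$$\mathbb ET^p\le\frac{\Gamma(d+p)}{d^p\,\Gamma(d)}\qquad\text{for }p\ge1\text{ and for }-d<p\le0.$$

The case $p=2$ bounds the variance. The cases $p=\pm d/2$, with Markov's inequality and Stirling's formula, give $\mathbb P\{T\notin[\frac12,2]\}=O(0.83^d)$. This is at most $e^{-d/6}$ for large $d$.

Consequently, the events $\{|\langle Y,\theta\rangle|\le2\sigma\}$ and $\{|Y|\le2m\}$ each have probability at least $3/5$. Borell's lemma for log-concave measures [10] then yields
$$\mathbb P\{|\langle Y,\theta\rangle|\ge r\}\le2e^{-cr/\sigma},\qquad\mathbb E|Y|\le Cm.$$
This proves (4.1) and (4.2). Finally, Paouris' inequality [24], in the form of [1], states that for $p\ge1$,

$$(\mathbb E|Y|^p)^{1/p}\le C\Big(\mathbb E|Y|+\sup_{|\theta|=1}(\mathbb E|\langle Y,\theta\rangle|^p)^{1/p}\Big).$$

The right-hand side is at most $C(m+p\sigma)$. Markov's inequality with $p=cr/\sigma$ gives (4.3). □

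**LEMMA 4.3.** *There is a universal $L\ge18$ such that, for all admissible $f$ with $\mu\{f>0\}\le1/2$,*

$$\int_{\{|x|>Lm\}}f\,d\mu\le C\int\Big(\sigma+\frac{|x|}d\Big)|\nabla f|\,d\mu+\frac14\int f\,d\mu.$$

PROOF. Let $\gamma_0(x)=\min\{d,|x|/\sigma\}$. By (4.3),
$$\mu\{\gamma_0\ge u,\ |x|\ge C_1m\}\le2e^{-cu}\qquad\text{for all }u>0.$$
Thus $\gamma=c'\gamma_01_{\{|x|\ge C_1m\}}$ satisfies the hypotheses of (2.3) for a small universal $c'>0$.

Take $L\ge\max\{18,2C_1\}$. Let $\chi$ be the radial function that vanishes for $|x|\le Lm/2$, equals $1$ for $|x|\ge Lm$, and is affine in $|x|$ in between. On its support,

$$m+|x|\le2|x|,\qquad\Big|\nabla\frac\chi{\gamma_0}\Big|\le\frac3{|x|\gamma_0},\qquad\frac{|x|}{\gamma_0}\le\sigma+\frac{|x|}d,\qquad\frac1{\gamma_0}\le\frac1d+\frac2L.$$

Applying (2.3) to $f\chi/\gamma_0$, we obtain

$$c'\int\chi f\,d\mu\le20\int\Big(\sigma+\frac{|x|}d\Big)|\nabla f|\,d\mu+60\Big(\frac1d+\frac2L\Big)\int f\,d\mu.$$

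It remains to choose $L$ and $d_0$ large. □

**LEMMA 4.4.** *For the same $L$ and the same functions $f$,*

$$\int_{B_{Lm}}f\,d\mu\le C\psi\int\Big(\sigma+\frac{\min\{|x|,m\}}{\sqrt d}\Big)|\nabla f|\,d\mu+e^{-d/6}\|f\|_\infty.$$

PROOF. The event $H=\{T\ge1/2,\ |Y|\le LmT\}$ is defined by a convex set. By (2.6) and (4.1), it has probability at least $9/10$. Conditionally on $H$, the vector $Z=(Y/\sigma,\sqrt d\,T)$ is therefore log-concave, and its covariance has norm at most $C$ by (4.1).

Write $f(X)=F(Z)$. On $H$,

$$|\nabla F(Z)|\le\frac1T\Big(\sigma|\nabla f(X)|+\frac{|\langle X,\nabla f(X)\rangle|}{\sqrt d}\Big)\le2\Big(\sigma+\frac{L\min\{|X|,m\}}{\sqrt d}\Big)|\nabla f(X)|.$$

Conditionally on $H$, the variable $F(Z)$ vanishes with probability at least $2/5$. Its conditional mean is thus at most $7/2$ times its conditional mean deviation from a median. The definition of $\psi_{n+1}$ now bounds $\mathbb E f(X)1_H$ by the first term on the right-hand side. The event $\{T<1/2\}$ contributes at most $e^{-d/6}\|f\|_\infty$. □

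The last error term is harmless except on very small level sets. These are handled by Section 2.

**LEMMA 4.5.** *If $f$ is admissible and $\mu\{f>0\}\le e^{-d/12}$, then*

$$\int f\,d\mu\le C\int\Big(\sigma+\frac{|x|}d\Big)|\nabla f|\,d\mu.$$

PROOF. By (2.3) with $\gamma=\frac d{12}1_{\{f>0\}}$, every admissible $h\le f$ satisfies

$$\int h\,d\mu\le\frac{120}d\int(m+|x|)|\nabla h|\,d\mu.\tag{4.4}$$

If $m\le d\sigma$, take $h=f$, and we are done.

Suppose $m>d\sigma$. Let $0\le\chi\le1$ equal $1$ on $B_m$ and vanish outside $B_{2m}$, with $|\nabla\chi|\le1/m$. By (4.4),

$$\int(1-\chi)f\,d\mu\le\frac Cd\int(|x||\nabla f|+f)\,d\mu.$$

For $\chi f$ we use Proposition 2.3 with $b=4$, $A=160$ and $\lambda^2=\varepsilon d$. By (4.2), the left-hand side of (2.4) is at most $e^{-d/6}+2e^{-cd/40}$. Hence, for a small universal $\varepsilon$ and large $d_0$, we have $\lambda\ge2$, condition (2.4) holds, and $e^{-d/12}\le e^{-A\lambda^2}$. It follows that

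$$\int\chi f\,d\mu\le\frac8{\varepsilon d}\int(|x||\nabla f|+2f)\,d\mu.$$

Add the two bounds, and absorb the multiple of $\int f\,d\mu$ for $d_0$ large. □

PROOF OF THEOREM 4.1. We first show that

$$\int f\,d\mu\le C\psi\int|\nabla f|\,w\,d\mu\qquad\text{for admissible }f\text{ with }\mu\{f>0\}\le\tfrac12.\tag{4.5}$$

If $d<d_0$, then $(1+|\kappa|)(\sigma+|x|)\le(d_0+1)w$. Also $\int f\,d\mu\le\iint|f(x)-f(y)|\,d\mu(x)\,d\mu(y)$, since $f$ vanishes on a set of measure at least $1/2$. So (4.5) follows from Theorem 3.1.

Let $d\ge d_0$. Put
$$s_0=\inf\{s\ge0:\mu\{f>s\}\le e^{-d/12}\},\qquad f_1=\min\{f,s_0\},\qquad f_2=(f-s_0)_+.$$
Lemma 4.5 gives (4.5) for $f_2$. Next, $\int f_1\,d\mu\ge s_0e^{-d/12}$, so $e^{-d/6}\|f_1\|_\infty\le e^{-d/12}\int f_1\,d\mu$. Lemmas 4.3 and 4.4 therefore yield

$$\int f_1\,d\mu\le C\psi\int|\nabla f_1|\,w\,d\mu+\Big(\frac14+e^{-d/12}\Big)\int f_1\,d\mu.$$

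This gives (4.5) for $f_1$. Since $|\nabla f_1|+|\nabla f_2|=|\nabla f|$ almost everywhere, (4.5) holds for $f$. A log-concave measure is $\kappa$-concave for every $\kappa<0$, so the case $\kappa=0$ follows in the limit.

Applying (4.5) to $f^2$ and using the Cauchy–Schwarz inequality gives
$$\int f^2d\mu\le C\psi^2\int|\nabla f|^2w^2d\mu.$$
Finally, apply both inequalities to $f=\chi_R\min\{(g-\operatorname{med}g)_\pm,N\}$. Here $0\le\chi_R\le1$ equals $1$ on $B_R$, vanishes outside $B_{2R}$, and has gradient at most $1/R$. Since $w$ grows at most linearly, the terms involving $\nabla\chi_R$ tend to zero as $R\to\infty$. Let $N\to\infty$ and add the results for the two signs. □

As an illustration, (1.6) gives a thin-shell estimate.

**COROLLARY 4.6.** *Let $X$ be an isotropic $\kappa$-concave random vector in $\mathbb R^n$, $-1/2<\kappa\le0$. Then $\operatorname{Var}g(X)\le C(1+|\kappa|n)$ for every $1$-Lipschitz $g$. In particular,*

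$$1-\frac{\mathbb E|X|}{\sqrt n}\le\operatorname{Var}\Big(\frac{|X|}{\sqrt n}\Big)\le C\Big(|\kappa|+\frac1n\Big).$$

For the left-hand side, Fradelizi, Guédon and Pajor [14] obtained the bound $C(|\kappa|+n^{-1/5})$.

## 5. Reversed forms

Proposition 3.3 of [5] passes from a direct inequality to a reversed one when the weight grows slowly enough. In general, the sign in (2.2) can be used in place of this smallness.

**THEOREM 5.1.** (a) *Every convex measure $\mu$ satisfies (1.3) with the weight $m+|x|$ and a universal constant.*

(b) *Every $\kappa$-concave measure, $-\infty<\kappa\le0$, satisfies (1.3) with the weight (1.5) and a constant depending only on $\kappa$. This constant is universal for $\kappa\ge-1$.*

Since $\sigma\le m\le C_\kappa m_0$, we obtain for every finite $\kappa\le0$

$$\inf_{a\in\mathbb R}\int\frac{|g-a|^2}{m_0^2+\kappa^2|x|^2}\,d\mu\le C_\kappa\int|\nabla g|^2d\mu.$$

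This answers the question at the end of [5]. Part (a), which does not use Theorem 1.1, already covers the range left open there. We do not know whether the constant in (b) can be made universal for $\kappa<-1$.

PROOF OF THEOREM 5.1. As before, it suffices to consider admissible $f$ with $\mu\{f>0\}\le1/2$.

(a) Put $h=f^2$ and $u=m+|x|$. Inequality (2.2), applied to $h/u^2$, gives

$$2\int\frac{|x|-m}{u^3}\,h\,d\mu\le\int\frac{|\nabla h|}u\,d\mu.$$

Since $2(|x|-m)/u\ge1-3\cdot1_{B_{3m}}$, it follows that

$$\int\frac h{u^2}\,d\mu\le\int\frac{|\nabla h|}u\,d\mu+\frac3{m^2}\int_{B_{3m}}h\,d\mu.$$

The function $h$ vanishes on a subset of $B_{3m}$ of measure at least $1/6$. So Lemma 3.2(i) gives $\int_{B_{3m}}h\,d\mu\le72m\int_{B_{3m}}|\nabla h|\,d\mu$. As $u\le4m$ on $B_{3m}$, we arrive at
$$\int\frac{f^2}{u^2}\,d\mu\le C\int\frac{f|\nabla f|}u\,d\mu.$$
The Cauchy–Schwarz inequality concludes the proof of (a).

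(b) For $|\kappa|\le1$ we have $|\nabla w|\le2\sqrt{|\kappa|}$. Apply (4.5) to $f^2/w^2$, with $\psi\le C$:

$$\int\frac{f^2}{w^2}\,d\mu\le C\int\frac{f|\nabla f|}w\,d\mu+C\sqrt{|\kappa|}\int\frac{f^2}{w^2}\,d\mu.$$

This proves the claim when $|\kappa|$ is less than a small universal constant.

For the remaining $\kappa$, we have $w\ge c\rho$, where $\rho=\sigma+|x|$. We use (2.6) to choose three constants depending only on $\kappa$, which are universal for $\kappa\ge-1$. First choose $b$ as in Proposition 2.3, with $A=10b^2$. Then choose $M\ge1$ and $\varepsilon\in(0,1)$ such that

$$\sup_{|\theta|=1}\mu\{|\langle x,\theta\rangle|\ge M\sigma/(10b)\}\le e^{-64A},\qquad\mu(B_{\varepsilon m})\le e^{-64A}.$$

If $m\le M\sigma$, the claim follows from (a). Otherwise (2.4) holds with $\lambda=8$. Let $0\le\chi\le1$ equal $1$ on $B_{\varepsilon m/2}$ and vanish outside $B_{\varepsilon m}$, with $|\nabla\chi|\le2/(\varepsilon m)$. Put $F=\chi f$. Proposition 2.3, applied to $F^2/\rho^2$, gives

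$$\int\frac{F^2}{\rho^2}\,d\mu\le\frac14\int\frac{F|\nabla F|}\rho\,d\mu+\frac14\int\frac{F^2}{\rho^2}\,d\mu.$$

Hence $\int F^2\rho^{-2}d\mu\le\int|\nabla F|^2d\mu$. Outside $B_{\varepsilon m/2}$ we have $\rho\ge\varepsilon(m+|x|)/3$. Therefore

$$\int\frac{f^2}{\rho^2}\,d\mu\le2\int|\nabla f|^2d\mu+\frac C{\varepsilon^2}\int\frac{f^2}{(m+|x|)^2}\,d\mu,$$

and (a) bounds the last integral. □

## 6. The generalized Cauchy distribution and optimality

If $\sigma\le1$, Theorem 4.1 gives (1.1) with the weight $1+|\kappa|+(\sqrt{|\kappa|}+|\kappa|)|x|$. Up to a universal factor, this cannot be lowered at any point.

**PROPOSITION 6.1.** *Fix $-\infty<\kappa<0$, and consider all $\kappa$-concave measures with $\sigma\le1$, in all dimensions.*

(a) *If they all satisfy (1.1) with $C=1$ and $w(x)=W(|x|)$, where $W$ is continuous, then for all $r\ge0$,*
$$W(r)\ge c\big[1+|\kappa|+(\sqrt{|\kappa|}+|\kappa|)\,r\big].$$

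(b) *If they all satisfy (1.2) with $C=1$ and $w^2=\alpha_0+\alpha_1|x|^2$, then $\alpha_1\ge(|\kappa|+\kappa^2)/2$.*

PROOF. (a) We test (1.1) on approximations of the indicators of half-lines and balls.

The density proportional to $3^{-|x|}$ on the line is log-concave and has $\sigma=1$. The half-line $(r,\infty)$ gives $W(r)\ge1/\log3$.

Next let $0\le r\le1$, and let $P$ be a Pareto variable with $\mathbb P\{P>u\}=u^{-d}$ for $u\ge1$. The law of $r-1+3^{-1/d}P$ is $\kappa$-concave with $\sigma\le1$. It gives mass $1/3$ to $(r,\infty)$ and has density $d/3$ at $r$. Hence $W(r)\ge|\kappa|$.

Finally let $X_n=G/\xi$, where $G$ is standard Gaussian in $\mathbb R^n$ and $\xi$ is an independent $\chi_d$ variable. This is the $\kappa$-concave Cauchy distribution, and its one-dimensional marginals do not depend on $n$. Given $r>0$, rescale $X_n$ so that its norm has median $r$. For large $n$, the rescaled law has $\sigma\le1$. The density of $\log|X_n|$ is bounded by the maximum of the density of $\log\xi$, which is

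$$\frac{2(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2)}\le C\min\{d,\sqrt d\}.$$

The ball $B_r$ thus gives $\frac12\le CW(r)\min\{d,\sqrt d\}/r$. The three bounds together prove (a).

(b) Rescale $X_n$ by a factor independent of $n$ so that $\sigma=1$, and take truncations of $g=\log|x|$. Since $\mathbb E|X_n|^{-2}=d/(n-2)$, the right-hand side of (1.2) tends to $\alpha_1$ as $n\to\infty$. The left-hand side is at least

$$\operatorname{Var}(\log\xi)=\frac14\sum_{j\ge0}\Big(\frac d2+j\Big)^{-2}\ge\frac1{2d}+\frac1{2d^2}.\qquad□$$
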